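\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Uu}{\mathcal{U}}
\DeclareMathOperator{\LL}{LL}
\DeclareMathOperator{\GL}{GL}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{theointro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\title[Atomic loops and the braid group $B(G_{31})$]{Short proofs for atomic loops in Springer categories and for the presentation of $B(G_{31})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Garnier proved that the braided reflections of a regular centralizer in a well-generated complex braid group are the conjugates of the atomic loops of its Springer category. He also established the Brou\'e--Malle--Rouquier presentation of $B(G_{31})$. Both of his proofs depend on computer calculations. We give short proofs that can be checked by hand. The first rests on a dimension count for the Lyashko--Looijenga map. The second reads the presentation off the tangent lines to the graph of the square of a real cubic.
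\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $W$ be a well-generated irreducible complex reflection group, and let $W_g$ be the centralizer of a regular element $g\in W$. The reflection group $W_g$ can fail to be well-generated, as happens for $G_{31}$ inside $G_{37}$. Bessis \cite[Section 11]{Bes} nevertheless attached to it a Garside category $\Cc$ whose enveloping groupoid $\Gg$ is equivalent to the braid group $B(W_g)$.

Garnier \cite{Gar} studied these \emph{Springer categories} in detail. His paper opens with a general theorem on braided reflections and culminates in a presentation of $B(G_{31})$. We give new and mutually independent proofs of these two results, which are Theorems 1 and 7 of his introduction. His other results, such as the further presentations attached to the various objects of $\Cc$, are not treated here, and none of his results is used.

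The first theorem concerns certain endomorphisms of $\Cc$, the atomic loops, whose definition is recalled in Section \ref{sec:def}.

\begin{theointro}[Theorem \ref{thm:loops}]
For every object $u$ of $\Cc$, the atomic loops at $u$ are braided reflections of $\Gg(u,u)\simeq B(W_g)$. Every braided reflection of this group is conjugate in $\Gg$ to an atomic loop.
\end{theointro}

The proof in \cite{Gar} first identifies the Springer categories with one object as dual braid monoids. This is done case by case, and by computer for the exceptional groups of rank at least $3$. The proof also uses a computation of Hurwitz moves and the rigidity of atomic loops in the Garside sense. We keep Garnier's idea of rotating the small roots in a neighborhood of a point of the discriminant, as well as the idea that the outer label belongs to that point (see also \cite{Gar2}). The other ingredients are replaced by a dimension count, which shows that such a neighborhood, with the discriminant removed, is a cyclic covering of a punctured polydisc. The atomic loop is the generator of its fundamental group. Like Garnier, we start from Bessis's topological description of $\Gg$; beyond it we need neither the classification nor any Garside theory.

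\begin{theointro}[Theorem \ref{thm:pres}]
The group $B(G_{31})$ has the presentation
\[\left\langle s,t,u,v,w~\left|~\begin{array}{l} ts=st,\quad vt=tv,\quad wv=vw,\\ suw=uws=wsu,\\ svs=vsv,\quad vuv=uvu,\quad utu=tut,\quad twt=wtw\end{array}\right.\right\rangle,\]
in which the five generators are braided reflections.
\end{theointro}

This was conjectured in \cite{BMR}. Bessis and Michel \cite{BM} obtained these relations by computer from a plane section of the discriminant, without proving that the plane was generic enough. Bessis stated the result in \cite[Theorem 0.6]{Bes}, but Garnier reports that the published data do not appear to satisfy the criterion used there. Garnier's proof starts from a groupoid with $88$ objects, applies a Reidemeister--Schreier method, and simplifies the outcome by computer.

We return to plane sections, using the reduction of \cite[Section 4.2]{BM} and \cite[Section 4]{Bes}, but in coordinates where the section can be drawn. Maschke's invariants \cite{Mas} identify the regular orbits of $G_{31}$ with the squarefree sextics $f(T)^2-xT-y$, where $f$ is a monic centered cubic. For fixed $f$, the discriminant is thus the dual curve of the graph of $f^2$. This curve has four cusps, three nodes and one triple point, and they give the three lines of relations above. The calculation is in the spirit of Zariski's work on duals of rational curves \cite{Zar}, and of the classical use of Chebyshev polynomials for singularities of type $A$.

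\section{Preliminaries on Springer categories}\label{sec:prelim}

In Sections \ref{sec:prelim} and \ref{sec:loops}, the group $W<\GL(V)$ is irreducible and well-generated, of rank $n$ and highest degree $h$. We write $X$ for the complement of its reflecting hyperplanes. The element $g$ is regular for the eigenvalue $\exp(2i\pi/d)$, and $W_g$ acts on the corresponding eigenspace $V_g$, of dimension $r$. We put
\[p=d/\gcd(d,h),\qquad q=h/\gcd(d,h),\]
and choose an integer $\eta$ with $p\eta\equiv1\pmod q$. Paths and morphisms are composed from left to right.

\subsection{Definitions}\label{sec:def}
Let $c$ be the Coxeter element fixed in Bessis's construction, and let $\ell$ be the reflection length. A factorization in $W$ is \emph{reduced} if the lengths add up. Let $I$ be the set of elements which commute with $c^q$ and occur in a reduced factorization of $c$, and put $\varphi(a)=c^{-\eta}ac^{\eta}$. An element $a\neq1$ of $I$ is \emph{irreducible} if it has no reduced factorization into two nontrivial elements of $I$.

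We describe Bessis's category in the notation of \cite{Gar}. The objects of $\Cc$ are the $u\in I$ such that $u\varphi(u)\cdots\varphi^{p-1}(u)$ is a reduced factorization of $c$. The generators are the pairs $(a,b)\in I^2$ such that $ab$ is a reduced factorization of an object. The pair $(a,b)$ goes from $ab$ to $b\varphi(a)$, the pair $(1,u)$ is the identity of $u$, and the relations are
\[(a,a'b)\,(a',b\varphi(a))=(aa',b).\]
These relations split $(a,b)$ whenever $a$ is reducible. They also preserve the product and the total length of the first entries, so a splitting of $(a,b)$ yields one of $a$. Hence the atoms of $\Cc$ are the $(a,b)$ with $a$ irreducible.

\begin{definition}[\cite{Gar}]
For a generator $s=(a,b)$, let $s^\#=(b\varphi(a)b^{-1},b)$. This is the only generator which starts at the target of $s$ and has second entry $b$. If $m$ is the period of $s$ under the permutation $\#$, we set
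\[\lambda(s)=s\,s^\#\cdots s^{((m-1)\#)}.\]
When $s$ is an atom, $\lambda(s)$ is called an \emph{atomic loop}.
\end{definition}

\subsection{Roots, labels and tunnels}\label{sec:bessis}
Set $Z=(V/W)^{\mu_d}$, $Y=(X/W)^{\mu_d}$ and $H=Z\setminus Y$. By \cite[Theorem 1.9]{Bes}, we have $Z\simeq V_g/W_g\simeq\C^r$, and $H$ is the discriminant of $W_g$. Let $H'\subset H$ be the image of the points lying on at least two reflecting hyperplanes of $W_g$; it has dimension at most $r-2$. A \emph{braided reflection} of $B(W_g)=\pi_1(Y)$ is a positive meridian of $H$ at a point of $H\setminus H'$. The braided reflections around one irreducible component of $H$ form a conjugacy class \cite[Appendix 1]{BMR}.

The discriminant of $W$ is monic of degree $n$ in the last basic invariant. For $x\in V/W$, let $\LL(x)$ be the multiset of the $n$ numbers whose addition to the last coordinate of $x$ gives a point of the discriminant. We call them the \emph{roots} of $x$. Thus $x\in X/W$ if and only if $0$ is not a root. We use four facts from \cite{Bes}, labeled (B1) to (B4).

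\begin{itemize}
\item[(B1)] \cite[Theorem 5.3, Lemma 11.1]{Bes} The morphism $\LL:V/W\to\C^n/\mathfrak S_n$ is finite, and $\LL(zx)=z^h\LL(x)$ for $z\in\C^*$.
\item[(B2)] \cite[Remark 7.21]{Bes} A path of multisets along which points may merge, but never split, has a unique lift to $V/W$ with a given starting point.
\end{itemize}
Consequently, $\LL$ is a covering map over the multisets with prescribed multiplicities. The roots of a point of $Z$ are $\mu_p$-invariant. By uniqueness in (B2), the lift of a path of $\mu_p$-invariant multisets stays in $Z$ if it starts there.

Let $R(\theta)$ be the closed half-line $e^{-i\theta}\,i\R_{\geqslant0}$. The points with no root on $R(0)$ form a contractible set, which serves as basepoint for $B(W)$. Suppose that $x$ has no root on $R(\theta)\cup R(\theta')$, where $\theta<\theta'$. The \emph{tunnel} $t\mapsto e^{it/h}x$, for $\theta\leqslant t\leqslant\theta'$, then defines an element of $B(W)$. We write $[x;\theta,\theta']$ for its image in $W$. Deforming $x$ deforms the tunnel, which gives the \emph{Hurwitz rule}:
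\begin{quote}
$[x;\theta,\theta']$ is constant as long as no root of $x$ meets $R(\theta)\cup R(\theta')$.
\end{quote}

Let $P$ be the open sector between $R(0)$ and $R(2\pi/p)$. Let $\Uu$ be the set of $x\in Y$ with no root on $\mu_pR(0)$. The distinct roots of $x\in\Uu$ in $P$ are listed clockwise, with ties broken by increasing modulus.

\begin{itemize}
\item[(B3)] \cite[Definition 11.9, Proposition 11.13]{Bes} A point $x\in\Uu$ with roots $z_1,\dots,z_k$ in $P$ has a \emph{label} $(a_1,\dots,a_k)\in I^k$. This is a reduced factorization of an object, and $\ell(a_j)$ is the multiplicity of $z_j$. For $0\leqslant\theta<\theta'\leqslant2\pi/p$, the element $[x;\theta,\theta']$ is the product of the $a_j$ such that $z_j$ lies between $R(\theta)$ and $R(\theta')$. Every compatible choice of roots and label comes from exactly one $x\in\Uu$.
\item[(B4)] \cite[Lemma 11.22, Theorem 11.28]{Bes} The components of $\Uu$ are contractible, and the product of the label puts them in bijection with the objects. There is an isomorphism $\Gg\simeq\pi_1(Y,\Uu)$ under which the tunnel of $x\in\Uu$ from $0$ to $\theta\leqslant 2\pi/p$ represents the generator $([x;0,\theta],[x;\theta,2\pi/p])$.
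\end{itemize}
Bessis defines this isomorphism using points with at most two roots in $P$. The form stated in (B4) follows by merging the roots on each side of $R(\theta)$.

\section{Braided reflections and atomic loops}\label{sec:loops}

We keep the notation of Section \ref{sec:prelim}. An \emph{orbit} of roots always means a $\mu_p$-orbit.

\subsection{Counting roots}

\begin{lem}\label{lem:count}
Every reduced factorization of an object into irreducible elements of $I$ has $r$ terms. Hence a point of $Y$ has at most $r$ orbits of roots, and a label with $r$ entries consists of irreducible elements.
\end{lem}

\begin{proof}
Let $(a_1,\dots,a_k)$ be such a factorization. Let $O$ be the set of points of $\Uu$ with this label whose roots $z_1,\dots,z_k$ in $P$ have distinct arguments. By (B3), the map $x\mapsto(z_1,\dots,z_k)$ is a bijection from $O$ onto a nonempty open subset of $\C^k$.

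Take $x\in O$, and separate its roots by half-lines $R(\theta)$. If $x'\in Y$ is close to $x$, the Hurwitz rule shows that the entries attached to the roots of $x'$ near $z_j$ form a reduced factorization of $a_j$. Since $a_j$ is irreducible, there is only one such root, and $x'\in O$. So $O$ is open in $Z\simeq\C^r$, and the $z_j$ are holomorphic on $O$. A holomorphic bijection between open subsets of $\C^r$ and $\C^k$ forces $k=r$.

The last assertions follow because every point of $Y$ has a scalar multiple in $\Uu$, and every label can be refined into irreducible elements.
\end{proof}

\subsection{The local fundamental group}
We call $y\in H\setminus H'$ \emph{good} if its nonzero roots avoid $\mu_pR(0)$ and meet $P$ in exactly $r-1$ points $z_1,\dots,z_{r-1}$, with distinct arguments. By Lemma \ref{lem:count}, a point of $Y$ close to such a $y$ has exactly $r$ orbits of roots: one near each orbit $\mu_pz_j$, and one orbit of \emph{small} roots near $0$.

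\begin{prop}\label{prop:local}
Let $y$ be good. Arbitrarily close to $y$ there are points $x\in\Uu$ whose small root in $P$ comes strictly first in clockwise order. If such an $x$ is close enough to $y$ and has label $(a,b_1,\dots,b_{r-1})$, then $\lambda(a,b_1\cdots b_{r-1})$ is a braided reflection around the component of $H$ containing $y$.
\end{prop}

\begin{proof}
\emph{Step 1: a cyclic covering.} Consider the multisets obtained from $\LL(y)$ by moving each of its $n$ points by less than $\varepsilon$. Let $\widetilde N$ be the component of $y$ in their preimage under $\LL$, and put $N=\widetilde N\cap Z$. As $\LL$ is finite, these sets form a basis of neighborhoods of $y$. We take $\varepsilon$ so small that:
\begin{itemize}
\item $\widetilde N$ contains no other point of the fiber of $y$;
\item the discs of radius $\varepsilon$ around the distinct roots of $y$ are disjoint;
\item the discs $D_j$ around the $z_j$ lie in $P$ and are separated by half-lines $R(\theta)$.
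\end{itemize}

Moving the roots of a point of $N$ straight back to those of $y$ lifts to a path in $N$ ending at $y$. So $N$ is a connected open subset of $\C^r$, and the hypersurface complement $N\cap Y$ is connected too. By Lemma \ref{lem:count}, a point of $N\cap Y$ has exactly one root in each $D_j$ and one orbit $\mu_pz_0$ of small roots. Recording $\tau=z_0^p$ and the roots in the $D_j$ gives, by (B2), a connected finite covering
\[N\cap Y\longrightarrow A=\{0<|\tau|<\varepsilon^p\}\times D_1\times\cdots\times D_{r-1}.\]
Its surjectivity proves the first assertion.

Let $\gamma$ be a loop in $A$ along which $\tau$ turns once counterclockwise and the other coordinates are fixed. The group $\pi_1(N\cap Y)$ is infinite cyclic, generated by the lift of the first positive power of $\gamma$ which lifts to a loop. It is unchanged when $\varepsilon$ decreases, so it is also generated by a meridian of $H$ at $y$. The product of all the roots is a holomorphic function on $Z$ vanishing exactly on $H$, and it winds positively along both generators. They therefore coincide, and our generator is a braided reflection. It remains to compute it.

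\emph{Step 2: the outer entries do not change.} Let $x\in N$ be as in the statement. Choose $0<\theta_0<\dots<\theta_{r-1}<2\pi/p$ with $z_j$ between $R(\theta_{j-1})$ and $R(\theta_j)$. Take $\theta_0$ so small that rotations of angle at most $\theta_0$ keep each $z_j$ in $D_j$. Moving $x$ inside $N\cap\Uu$ without changing its label, we may assume that its roots in $P$ are $z_0,z_1,\dots,z_{r-1}$, with $z_0\in R(\theta_0/2)$.

Let $x_0=x$, and let $x_{k+1}$ be the end of the lift of $\gamma$ starting at $x_k$. All the $x_k$ have the same roots. The entry of the label of $x_k$ attached to $z_j$, for $j\geqslant 1$, is $[x_k;\theta_{j-1},\theta_j]$. We claim that it does not depend on $k$.

The $p$ small roots lie outside the closed sector running clockwise from $R(\theta_0)$ to $R(\theta_{r-1})$. Move them, outside this sector and inside the disc $|z|<\varepsilon$, until they all merge at $i\varepsilon/2$. (Interpolate their logarithms linearly.) The lifted path from $x_k$ may leave $Z$, but it stays in $\widetilde N$, and by the Hurwitz rule it preserves $[\,\cdot\,;\theta_{j-1},\theta_j]$. Let $\hat x$ be its end. Sliding the root $i\varepsilon/2$ to $0$ lifts to a path in $\widetilde N$ from $\hat x$ to $y$. The reverse slide splits no root, so by (B2) the point $\hat x$ is determined by $y$. This proves the claim.

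\emph{Step 3: the generator.} The label of $x_k$ is thus of the form $(a_k,b_1,\dots,b_{r-1})$, with $a_0=a$. Put $b=b_1\cdots b_{r-1}$ and $s_k=(a_k,b)$. The tunnel of $x_k$ from $0$ to $\theta_0$ stays in $N$, and it represents $s_k$ by (B4). In $A$, the loop $\gamma$ is homotopic to the projection of this tunnel followed by a path along which no root meets $\mu_pR(0)$. Lifting the homotopy, we see that the lift of $\gamma$ from $x_k$ to $x_{k+1}$ represents $s_k$.

In particular $s_{k+1}$ starts at the target of $s_k$. Its second entry is $b$, so $s_{k+1}=s_k^\#$. By (B3), we have $x_m=x_0$ if and only if $s_m=s_0$. The generator found in Step 1 is therefore $\lambda(s_0)$.
\end{proof}

\begin{theo}\label{thm:loops}
Every atomic loop at an object $u$ is a braided reflection of $\Gg(u,u)\simeq B(W_g)$. Every braided reflection is conjugate in $\Gg$ to an atomic loop.
\end{theo}

\begin{proof}
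Let $(a,b)$ be an atom. By Lemma \ref{lem:count}, $b$ has a reduced factorization $b_1\cdots b_{r-1}$ into irreducible elements. Choose $z_0,\dots,z_{r-1}$ in $P$, with distinct arguments and in clockwise order. Let $x\in\Uu$ be the point with these roots and with label $(a,b_1,\dots,b_{r-1})$. Sliding the orbit of $z_0$ radially to $0$ lifts to a path from $x$ to some $y\in H$, and the label is constant before the end of this path. The multiset $\LL(y)$ depends on the $r-1$ free parameters $z_1,\dots,z_{r-1}$, whereas $\dim\LL(H')\leqslant r-2$. For a generic choice, $y$ is therefore good. Proposition \ref{prop:local}, applied near the end of the path, shows that $\lambda(a,b)$ is a braided reflection.

Conversely, let $\sigma$ be a braided reflection around a component $K$ of $H$. Since $\LL$ is finite, the points of $H$ with fewer than $r-1$ orbits of nonzero roots form a set of dimension at most $r-2$. So some $y\in K\setminus H'$ has at least $r-1$ such orbits. It has exactly $r-1$ by Lemma \ref{lem:count}, because nearby points of $Y$ have at least one more. After a small motion of its nonzero roots, lifted by (B2), the point $y$ is good and still lies in $K\setminus H'$. Proposition \ref{prop:local} now gives a braided reflection $\lambda(a,b)$ around $K$, where $a$ is the first entry of a label with $r$ entries. By Lemma \ref{lem:count}, $a$ is irreducible, so $\lambda(a,b)$ is an atomic loop. It is conjugate to $\sigma$, as both are braided reflections around $K$.
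\end{proof}

\section{Presentation of the braid group $B(G_{31})$}\label{sec:g31}

This section does not use the previous ones, and its notation is independent of theirs.

\subsection{The discriminant}
The group $G_{31}<\GL_4(\C)$ has degrees $8,12,20,24$. Its $60$ reflections have order $2$ and are all conjugate. In Maschke's coordinates $z_1,\dots,z_4$, the hyperplane $z_1=0$ is a reflecting hyperplane, and $G_{31}$ permutes the six quartics
\begin{align*}
A_1&=\sigma-6(\psi_1+\psi_2+\psi_3), & A_2&=\sigma+6(-\psi_1+\psi_2+\psi_3),\\
A_3&=\sigma+6(\psi_1-\psi_2+\psi_3), & A_4&=\sigma+6(\psi_1+\psi_2-\psi_3),\\
A_5&=-2\sigma-24\chi, & A_6&=-2\sigma+24\chi.
\end{align*}
Here $\sigma=\sum z_j^4$, $\chi=z_1z_2z_3z_4$, and
\[\psi_1=z_1^2z_2^2+z_3^2z_4^2,\qquad\psi_2=z_1^2z_3^2+z_2^2z_4^2,\qquad\psi_3=z_1^2z_4^2+z_2^2z_3^2.\]
For these classical facts see \cite{Mas}, \cite[Appendix B]{OT} and \cite[Section 3]{DS}. The shape of the sextic below also goes back to Maschke.

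\begin{prop}\label{prop:sextic}
There are basic invariants $\alpha,\beta,x,y$ of $G_{31}$ such that
\[\prod_{j=1}^6(T-A_j)=(T^3+\alpha T+\beta)^2-xT-y.\]
Up to a nonzero scalar, the discriminant of $G_{31}$ is the discriminant of this sextic.
\end{prop}

\begin{proof}
The elementary symmetric function $e_k$ of the $A_j$ is an invariant of degree $4k$, and $e_1=0$. At $(1,0,0,0)$, the sextic is $(T-1)^4(T+2)^2=(T^3-3T+2)^2$, so that $e_2=-6$ and $e_4=9$ there. The invariants of degree $16$ form a line, whence $e_4=e_2^2/4$ identically. The sextic thus has the stated form, with invariants $\alpha,\beta,x,y$ of degrees $8,12,20,24$.

At a common zero of these invariants, all the $A_j$ vanish, hence so do $\chi$, the $\psi_j$ and $\sigma$. The vanishing of $\chi$ and the $\psi_j$ leaves at most one nonzero coordinate, and $\sigma=0$ excludes it. So $\alpha,\beta,x,y$ are algebraically independent. Having the degrees of $G_{31}$, they are basic invariants.

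The nonzero invariant $\prod_{j<k}(A_j-A_k)^2$ has degree $120$. It vanishes doubly on $z_1=0$, since $A_6-A_5=48\chi$. By conjugacy it vanishes doubly on all $60$ reflecting hyperplanes, so it is the discriminant of $G_{31}$.
\end{proof}

\subsection{Reduction to a plane curve}
Put $f=T^3+\alpha T+\beta$ and $Q=f^2$. Let $\xi_1,\dots,\xi_5$ be the solutions of $Q'(\xi)=x$, and put $y_j=Q(\xi_j)-x\xi_j$. Up to a scalar, the discriminant of Proposition \ref{prop:sextic} is $\Delta=\prod_j(y-y_j)$. Its own discriminant with respect to $y$ is
\[\delta(\alpha,\beta,x)=\prod_{j<k}(y_j-y_k)^2.\]

\begin{lem}\label{lem:plane}
The polynomial $\delta$ has degree $24$ in $x$, with constant leading coefficient. For $(\alpha,\beta)$ outside a proper algebraic subset of $\C^2$, the group $B(G_{31})$ is the quotient of the free group $\pi_1(\C\setminus\{y_1,\dots,y_5\})$ by the monodromy relations coming from loops in the $x$-line, with $(\alpha,\beta)$ fixed.
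\end{lem}

\begin{proof}
Give $\alpha,\beta,x,y$ the weights $2,3,5,6$. Then $\delta$ is homogeneous of weight $120$. When $\alpha=\beta=0$ and $x\neq0$, the numbers $y_j=-\frac56x\xi_j$ are distinct. So $x^{24}$ occurs in $\delta$, which gives the first assertion.

The squarefree part of $\delta$ may then be taken monic in $x$, and it has simple roots in $x$ for generic $(\alpha,\beta)$. Lemma \ref{lem:zvk}, applied to this polynomial, shows that the loops in such an $x$-line generate $\pi_1(\C^3\setminus\{\delta=0\})$. Now apply Lemma \ref{lem:zvk} to $\Delta$.
\end{proof}

\subsection{The real picture}
Take $(\alpha,\beta)$ real, close to $(-3,0)$, with $\beta<0$. These pairs are Zariski dense in $\C^2$, so we can assume that Lemma \ref{lem:plane} applies.

The quintic $Q'=2ff'$ has five simple real roots. It therefore has four nondegenerate real critical points, with critical values $\kappa_1,\dots,\kappa_4$ from left to right. We have
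\[\kappa_4<\kappa_2<0<\kappa_3<\kappa_1.\]
It suffices to check this at $(\alpha,\beta)=(-3,0)$, where $Q'=6T(T^2-1)(T^2-3)$. There $\kappa_1\geqslant Q'(-3/2)>8$ and $\kappa_3\leqslant18\max_{[0,1]}T(1-T^2)<7$, while $\kappa_4=-\kappa_1$ and $\kappa_2=-\kappa_3$.

Let $\xi_j(x)$ be the inverse of $Q'$ on its $j$-th interval of monotonicity. The real functions $y_1,\dots,y_5$ are then defined, respectively, on
\[(-\infty,\kappa_1],\quad[\kappa_2,\kappa_1],\quad[\kappa_2,\kappa_3],\quad[\kappa_4,\kappa_3],\quad[\kappa_4,+\infty).\]
Since $y_j'=-\xi_j$, for $j<k$ we have
\begin{equation}\label{eq:mono}
(y_j-y_k)'=\xi_k-\xi_j>0
\end{equation}
in the interior of the common domain. In particular, crossings there are transverse.

\begin{lem}\label{lem:picture}
The roots of $\delta(\alpha,\beta,\cdot)$ are eight real numbers
\[\kappa_4<\kappa_2<\nu_0<0<\nu_1<\nu_2<\kappa_3<\kappa_1.\]
Above them, the curve $\Delta=0$ has the following singular points, and no other roots coincide:
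\begin{itemize}
\item a cusp $y_j=y_{j+1}$ above each $\kappa_j$;
\item an ordinary triple point $y_1=y_3=y_5$ above $0$;
\item nodes $y_2=y_5$, $y_2=y_4$ and $y_1=y_4$ above $\nu_0$, $\nu_1$ and $\nu_2$, respectively.
\end{itemize}
\end{lem}

\begin{proof}
Near $\kappa_j$, the difference $\xi_{j+1}-\xi_j$ has order $(x-\kappa_j)^{1/2}$. By \eqref{eq:mono}, $y_j-y_{j+1}$ has order $(x-\kappa_j)^{3/2}$, which gives the cusps.

At $x=0$, the numbers $\xi_1,\xi_3,\xi_5$ are the roots of $f$. Moreover $f(\xi_2)=\beta+m$ and $f(\xi_4)=\beta-m$ for some $m>0$. As $\beta<0$, we get
\[y_1=y_3=y_5=0<y_2<y_4\qquad\text{at }x=0.\]
By \eqref{eq:mono}, we have $y_4=y_3<y_1<y_2$ at $\kappa_3$, and $y_1<y_2$ throughout $[0,\kappa_3]$. So $y_4$ crosses first $y_2$ and then $y_1$, at points $\nu_1<\nu_2$ of $(0,\kappa_3)$. Likewise $y_2=y_3<y_5$ at $\kappa_2$, so $y_2$ crosses $y_5$ at a point $\nu_0$ of $(\kappa_2,0)$.

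A cusp contributes $3$ to the order of vanishing of $\delta$, a node contributes $2$, and the triple point contributes $6$. Since $4\cdot3+3\cdot2+6=24=\deg_x\delta$, there is no further coincidence.
\end{proof}

\subsection{The relations}
Suppose that the five roots $y_j$ are real and distinct. We attach to each of them the meridian which comes down vertically from a basepoint far up in the upper half-plane and turns counterclockwise around the root. The product of consecutive meridians, from left to right, is the loop around the corresponding roots. We use two standard local rules.

\begin{itemize}
\item[(L1)] At a cusp, the monodromy is the cube of the half-twist along the segment joining the two roots. If their meridians are $g_1,g_2$, the resulting relation is $g_1g_2g_1=g_2g_1g_2$.
\item[(L2)] Where $k$ consecutive roots cross transversally, the monodromy is their full twist. If their meridians are $g_1,\dots,g_k$, the resulting relations say that $\Pi=g_1\cdots g_k$ commutes with each $g_j$. Passing the crossing along a small half-circle reverses the order of these roots and preserves $\Pi$. Modulo the relations, the two extreme roots keep their meridians.
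\end{itemize}
For the last sentence, note that one extreme root passes above the others, so its meridian is unchanged. The other passes below, so its meridian is conjugated by $\Pi^{\pm1}$.

\begin{theo}\label{thm:pres}
The group $B(G_{31})$ is generated by five braided reflections $s,t,u,v,w$, with defining relations
\begin{gather*}
ts=st,\quad vt=tv,\quad wv=vw,\qquad suw=uws=wsu,\\
svs=vsv,\quad vuv=uvu,\quad utu=tut,\quad twt=wtw.
\end{gather*}
\end{theo}

\begin{proof}
Choose the basepoint of the $x$-line in $(0,\nu_1)$, and let $s,u,w,t,v$ be the meridians there, from left to right. They surround simple roots of $\Delta$, so they are braided reflections. Join the basepoint to each of the eight values of Lemma \ref{lem:picture} along the real axis, passing above the intermediate values on small half-circles. The associated eight loops generate the fundamental group of the punctured $x$-line. By Lemma \ref{lem:plane}, their monodromies give a complete set of relations.

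We move outwards from the middle row of the following table. Lemma \ref{lem:picture} gives the second column. Rule (L2) gives the third, modulo the relations already met on the way.
\[\begin{array}{c|c|c}
\text{interval}&\text{order of the roots}&\text{meridians}\\\hline
(\kappa_2,\nu_0)&y_1<y_3<y_2<y_5<y_4&w,\,u',\,t,\,s,\,v\\
(\nu_0,0)&y_1<y_3<y_5<y_2<y_4&w,\,u',\,s,\,t,\,v\\
(0,\nu_1)&y_5<y_3<y_1<y_2<y_4&s,\,u,\,w,\,t,\,v\\
(\nu_1,\nu_2)&y_5<y_3<y_1<y_4<y_2&s,\,u,\,w,\,v,\,t\\
(\nu_2,\kappa_3)&y_5<y_3<y_4<y_1<y_2&s,\,u,\,v,\,w,\,t
\end{array}\]

\emph{The triple point and the nodes.} The triple point says that $suw$ commutes with $s$, $u$ and $w$, that is, $suw=uws=wsu$. The new meridian $u'$ is determined by $wu's=suw=wsu$, so $u'=sus^{-1}$. The nodes above $\nu_0,\nu_1,\nu_2$ give $st=ts$, $tv=vt$ and $wv=vw$.

\emph{The inner cusps.} The cusp above $\kappa_3$ gives $uvu=vuv$. The cusp above $\kappa_2$ gives $u'tu'=tu't$. Since $s$ commutes with $t$, this is equivalent to $utu=tut$.

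\emph{The outer cusps.} For $\kappa_3<x<\kappa_1$, the two roots continuing $y_3$ and $y_4$ are complex conjugate. They are distinct by Lemma \ref{lem:picture}, hence not real. We also have $y_5<y_1<y_2$ on this interval, and $y_3=y_4<y_1$ at $\kappa_3$. Thus no other root meets the segment $[y_1,y_2]$ while $x$ travels from $(\nu_2,\kappa_3)$ to $\kappa_1$. The monodromy around $\kappa_1$ is therefore the cube of the half-twist along the segment $[y_1,y_2]$ in the last row of the table. It gives $wtw=twt$.

In the same way, no other root meets $[y_5,y_4]$ while $x$ travels from $(\kappa_2,\nu_0)$ to $\kappa_4$. Indeed $y_1<y_5$ there, and the roots $y_2,y_3$ meet to the left of $y_5$ and then leave the real axis. The first row of the table gives $svs=vsv$. All eight values have now been treated.
\end{proof}

\appendix
\section{The Zariski--van Kampen method}

We recall the form of this classical method used above, together with its proof; compare \cite[Section 2]{Bes01}.

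\begin{lem}\label{lem:zvk}
Let $F$ be a squarefree polynomial on $\C^k\times\C$, monic in the last variable. Let $\Omega\subset\C^k$ be the set over which its roots are simple, and fix $\omega\in\Omega$. Let $\Phi$ be the fundamental group of the complement of the roots in the line over $\omega$. Then the morphism $\Phi\to\pi_1(\C^{k+1}\setminus\{F=0\})$ is surjective. Its kernel is normally generated by the elements $g^{-1}\gamma(g)$, where $g\in\Phi$ and $\gamma$ runs over any generating set of $\pi_1(\Omega,\omega)$, acting by monodromy.
\end{lem}

\begin{proof}
Since $F$ is monic, there is a continuous function $\rho$ on $\C^k$ which exceeds the modulus of every root. The graph of $i\rho$ is a section of the complement of $\{F=0\}$ over all of $\C^k$, and we place the basepoints on it. Over $\Omega$, this complement is a fiber bundle with a section, so its fundamental group is $\Phi\rtimes\pi_1(\Omega,\omega)$.

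Putting back the fibers over $\C^k\setminus\Omega$ induces a surjection on fundamental groups. Its kernel is normally generated by the meridians of the components of $(\C^k\setminus\Omega)\times\C$ \cite[Lemma 2.1]{Bes01}. These meridians can be drawn in the section. There they generate $\pi_1(\Omega,\omega)$, because $\C^k$ is simply connected. The group we want is thus the quotient of $\Phi\rtimes\pi_1(\Omega,\omega)$ by the normal closure of $\pi_1(\Omega,\omega)$, which is the stated quotient of $\Phi$.
\end{proof}

\end{document}
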